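\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}

\title[Topological types from a triangle of lines]{Topological types of polynomial maps on the plane from a triangle of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
El Hilany and Rose proved that polynomial maps $\C^2\to\C^2$ of degree at most three and at most four fall into at least $26$ and $3217$ topological types, respectively. Their proof combines singularity theory and toric geometry with a computer enumeration of pairs of polygons. We give a short proof that can be checked by hand, and that raises the bounds to $6^2=36$ and $20^3/2=4000$. The maps are told apart by the degrees and local degrees of their restrictions to two or three lines.
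\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
A basic question about polynomial maps, going back to Thom, is how many of them remain distinct when arbitrary continuous changes of coordinates are allowed. One says that $f,g:\C^m\to\C^n$ have the same \emph{topological type} if
\[
\psi\circ f\circ\varphi=g
\]
for some homeomorphisms $\varphi$ of $\C^m$ and $\psi$ of $\C^n$. In bounded degree, the number of types is finite for $n=1$ by work of Fukuda~\cite{Fuk76}, and for $m=n=2$ by work of Aoki and Noguchi~\cite{AN80} and of Sabbah~\cite{Sab83}. In higher dimensions it can be infinite; see Nakai~\cite{Nak84}.

Write $T(d)$ for the number of topological types of polynomial maps $\C^2\to\C^2$ of degree at most $d$. Farnik and Jelonek~\cite{FJ17} classified the quadratic maps. For the next two degrees, El Hilany and Rose~\cite[Theorem 1.1]{EHR24} obtained
\[
T(3)\geq 26\qquad\text{and}\qquad T(4)\geq 3217,
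\]
and these are the bounds recorded in the survey~\cite[Theorem 7.8]{EH25}. The purpose of this note is to give a short proof of their theorem, in a slightly stronger form.

\begin{theorem}\label{thm:main}
Polynomial maps $\C^2\to\C^2$ of degree exactly $3$ realize at least $36$ topological types, and those of degree exactly $4$ realize at least $4000$. In particular, $T(3)\geq 36$ and $T(4)\geq 4000$.
\end{theorem}

The argument in~\cite{EHR24}, which is the only earlier one that we know, starts from a generic map with a given pair of Newton polygons. Building on Farnik, Jelonek and Ruas~\cite{FJR19}, it describes the critical locus, the discriminant and the non-properness set by means of jet transversality and toric compactifications. This produces twelve numerical invariants, which are then evaluated by computer on $2346$ pairs of polygons for $d=3$, and on $404\,550$ pairs for $d=4$. We go in the opposite direction: we prescribe the values of a few elementary invariants, and obtain a map having them by interpolation. The values can be chosen independently on each of two or three lines, so counting them is a single multiplication.

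\begin{remark}
Two of the ideas below have close precedents. The invariance of the critical locus and of its irreducible components is also used in~\cite[\S2.1]{EHR24}; we include a proof. Reading off one-variable polynomials along distinguished lines appears in the proof of~\cite[Corollary 7.9]{EH25}, which treats ``unmixed'' maps using horizontal and vertical lines. We do not recover the description of generic maps with given Newton polygons in~\cite{EHR24}, and we use no result from that paper.
\end{remark}

\subsection*{Idea of proof and organization of the paper}
We consider the maps
\[
\big(x^2y,~P(x,y)\big)\qquad\text{and}\qquad\big(x^2y(1-x-y),~P(x,y)\big),
\]
where $\deg P\leq 3$ and $\deg P\leq 4$ respectively. The factor $x^2$ puts the line $\{x=0\}$ in the critical locus. Its image is a line, whose full preimage consists of two lines in the first case and of a triangle of lines in the second. So, as soon as $\{x=0\}$ can be recognized among the critical components, the degrees of $P$ on these lines and its local degrees at their crossings become topological invariants, up to one reflection of the triangle. This is proved in~\S\ref{sec:invariants}. In~\S\ref{sec:critical} we make $\{x=0\}$ recognizable by perturbing $P$ without changing it on the lines. The interpolation and the count are in~\S\ref{sec:proof}. Three textbook facts are quoted, each stated where it is needed: the Jacobian criterion for local injectivity, the connectedness of irreducible curves, and Bertini's theorem.

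\section{Topological invariants from a line arrangement}\label{sec:invariants}
We first introduce the maps and their numerical data, and then show that the topological type remembers these data.

\subsection{The vertex type}
Throughout, $d\in\{3,4\}$. Let $\ell_1,\ell_2,\ell_3\subset\C^2$ be the lines parametrized by
\[
\gamma_1(t):=(0,t),\qquad \gamma_2(t):=(t,0),\qquad \gamma_3(t):=(t,1-t).
\]
Put $h:=xy$ if $d=3$, and $h:=xy(1-x-y)$ if $d=4$. Then
\[
X:=\{h=0\}=\ell_1\cup\dots\cup\ell_{d-1}.
\]
A \emph{vertex} of $X$ is a point where two of its lines meet. On each line of $X$, the vertices are given by $t=0$ if $d=3$, and by $t=0,1$ if $d=4$. For $P\in\C[x,y]$ we set
\[
f_P:=(xh,~P):\C^2\to\C^2,\qquad P_i:=P\circ\gamma_i\in\C[t]\quad(1\leq i\leq d-1),
\]
and we denote by $\cC_P:=\{\det\Jac f_P=0\}$ the critical locus of $f_P$.

\begin{definition}\label{def:good}
The polynomial $P$ is \emph{admissible} if $\deg P\leq d$ and none of the $P_i$ is constant. It is \emph{good} if, in addition, $\cC_P$ is a curve having exactly one irreducible component homeomorphic to $\C$, namely $\ell_1$.
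\end{definition}

Since $\deg(xh)=d$, the map $f_P$ has degree exactly $d$ for every admissible $P$.

\begin{definition}\label{def:type}
For an admissible $P$, consider the degree and the vanishing orders
\[
n_i:=\deg P_i',\qquad a_i:=\ord_{t=0}P_i',\qquad b_i:=\ord_{t=1}P_i'
\]
of the derivative of $P_i$. The \emph{vertex type} of $P$ is $\tau(P):=(\tau_1,\dots,\tau_{d-1})$, where $\tau_i:=(n_i,a_i)$ if $d=3$, and $\tau_i:=(n_i,a_i,b_i)$ if $d=4$.
\end{definition}

Each $\tau_i$ belongs to the set $E_d$, where
\[
E_3:=\{(n,a)\in\mathbb{Z}_{\geq0}^2\mid a\leq n\leq 2\},\qquad
E_4:=\{(n,a,b)\in\mathbb{Z}_{\geq0}^3\mid a+b\leq n\leq 3\}.
\]
Counting according to the value of $n$ gives
\begin{equation}\label{eq:count}
\#E_3=1+2+3=6,\qquad \#E_4=1+3+6+10=20.
\end{equation}

\subsection{Invariance of the vertex type}
The goal of this part is the following statement.

\begin{proposition}\label{prp:invariance}
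Let $P$ and $Q$ be good polynomials such that $f_P$ and $f_Q$ have the same topological type. Then either $\tau(Q)=\tau(P)$, or $d=4$ and $\tau(Q)$ is obtained from $\tau(P)$ by exchanging $a_1$ with $b_1$, and $\tau_2$ with $\tau_3$.
\end{proposition}

\begin{lemma}\label{lem:components}
A homeomorphism $\varphi:C\to C'$ between algebraic curves in $\C^2$ maps each irreducible component of $C$ onto an irreducible component of $C'$.
\end{lemma}

\begin{proof}
The set $S:=\Sing(C)\cup\varphi^{-1}(\Sing(C'))$ is finite. An irreducible complex curve with finitely many points removed is connected in the Euclidean topology~\cite[Chapter 7, \S2]{Sha13}, and distinct components of a curve meet only at singular points. Hence the irreducible components of $C$ are the closures of the connected components of $C\setminus S$. The same holds for $C'$ and $C'\setminus\varphi(S)$, and the claim follows.
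\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:invariance}]
Suppose that $\psi\circ f_P\circ\varphi=f_Q$ for homeomorphisms $\varphi,\psi$ of $\C^2$. A holomorphic map $\C^2\to\C^2$ is injective near a point if and only if its Jacobian determinant is non-zero there~\cite[Chapter 0, \S2]{GH78}. Therefore $\varphi(\cC_Q)=\cC_P$. As $P$ and $Q$ are good, Lemma~\ref{lem:components} gives $\varphi(\ell_1)=\ell_1$.

Let $L:=\{0\}\times\C$ in the target plane. Since $P_1$ and $Q_1$ are non-constant, we have $f_P(\ell_1)=f_Q(\ell_1)=L$, whence $\psi(L)=L$. Since $f_P^{-1}(L)=f_Q^{-1}(L)=X$, we get $\varphi(X)=X$. By Lemma~\ref{lem:components} again, $\varphi(\ell_i)=\ell_{\pi(i)}$ for a permutation $\pi$ of $\{1,\dots,d-1\}$ that fixes $1$. Define homeomorphisms $\theta$ and $\varphi_i$ of $\C$ by $\psi(0,w)=(0,\theta(w))$ and $\varphi\circ\gamma_i=\gamma_{\pi(i)}\circ\varphi_i$. Then
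\begin{equation}\label{eq:one-variable}
\theta\circ P_{\pi(i)}\circ\varphi_i=Q_i .
\end{equation}

For a non-constant $p\in\C[t]$, the number $1+\deg p'$ is the largest cardinality of a fiber of $p$. Likewise, $1+\ord_{t_0}p'$ is the largest cardinality of a fiber of $p|_U$, for any sufficiently small neighborhood $U$ of $t_0$. Thus~\eqref{eq:one-variable} implies
\[
\deg Q_i'=\deg P_{\pi(i)}'\qquad\text{and}\qquad \ord_{t_0}Q_i'=\ord_{\varphi_i(t_0)}P_{\pi(i)}'\quad\text{for all }t_0\in\C.
\]
If $\pi$ is the identity, then $\varphi$ fixes every vertex, and so $\tau(Q)=\tau(P)$. Otherwise $d=4$, and $\varphi$ exchanges $\ell_2$ with $\ell_3$. It then fixes the vertex $(1,0)$ and exchanges $(0,0)$ with $(0,1)$. So $\varphi_1$ exchanges $0$ with $1$, while $\varphi_2$ and $\varphi_3$ fix both of them. This is the second alternative.
\end{proof}

\section{Components of the critical locus}\label{sec:critical}
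Adding a multiple of $h$ to a polynomial does not change its restriction to $X$. We show here that this freedom is enough to make any admissible polynomial good. The tool is the following classical result~\cite[Th\'eor\`eme 6.3(4)]{Jou83}.

\begin{theorem}[Bertini]\label{thm:Bertini}
Let $U$ be an irreducible complex quasi-projective variety, and let $\Phi:U\to\PP^N$ be a morphism whose image has dimension at least two. Then $\Phi^{-1}(H)$ is irreducible for all hyperplanes $H$ in a non-empty Zariski open subset of the dual projective space.
\end{theorem}

\begin{proposition}\label{prp:good}
If $Q$ is admissible, then $P:=Q+\lambda h+\mu yh$ is good for some $\lambda,\mu\in\C$, and $\tau(P)=\tau(Q)$.
\end{proposition}

\begin{proof}
For all $\lambda,\mu$ we have $\deg P\leq d$ and $P_i=Q_i$, so $P$ is admissible and $\tau(P)=\tau(Q)$. Differentiating $xh$, we find
\[
\det\Jac f_P=x\cdot D(P),\qquad D:=yv\,\partial_y-xu\,\partial_x,
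\]
where $(u,v):=(1,2)$ if $d=3$, and $(u,v):=(1-x-2y,~2-3x-2y)$ if $d=4$. The derivation $D$ kills $xh$, and $D(x)=-xu$. Hence $D(h)=uh$ and $D(yh)=y(u+v)h$, so that
\[
D(P)=R_0+\lambda R_1+\mu R_2,\qquad R_0:=D(Q),\quad R_1:=uh,\quad R_2:=y(u+v)h.
\]
We have $\cC_P=\ell_1\cup Y$, where $Y:=\{D(P)=0\}$. It suffices to choose $\lambda,\mu$ so that $Y$ is an irreducible curve that is not homeomorphic to $\C$.

\smallskip
\textbf{Part 1.} \emph{For $(\lambda,\mu)$ in a non-empty Zariski open subset of $\C^2$, the set $Y$ is an irreducible curve.} By substitution, the restrictions $R_0\circ\gamma_i$ are, in order,
\[
\begin{array}{llll}
2t\,Q_1', & -t\,Q_2' & & \text{if } d=3,\\[2pt]
2t(1-t)\,Q_1', & -t(1-t)\,Q_2', & t(1-t)\,Q_3'\quad & \text{if } d=4.
\end{array}
\]
None of them is zero, so $R_0$ is coprime to $h=\gcd(R_1,R_2)$. The set $Z$ of common zeros of $R_0,R_1,R_2$ is therefore finite, and we obtain a morphism
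\[
\Phi:=[R_0:R_1:R_2]:\C^2\setminus Z\longrightarrow\PP^2.
\]

To see that $\Phi$ is dominant, we check that $\sigma:=R_1/R_0$ and $\rho:=R_2/R_1=y(u+v)/u$ are algebraically independent. Both are regular at a general point of $\ell_1$. The function $\sigma$ is non-zero and vanishes along $\ell_1$. The function $\rho$ is non-constant along $\ell_1$, since $\rho(0,t)$ equals $3t$ or $t(3-4t)/(1-2t)$. Given a non-trivial polynomial relation $\sum_j c_j(\rho)\sigma^j=0$, we may divide by a power of $\sigma$ and assume $c_0\neq0$. Restricting to $\ell_1$ then yields $c_0(\rho(0,t))\equiv0$, which is impossible.

By Theorem~\ref{thm:Bertini}, the curve $Y\setminus Z$ is irreducible for general $(\lambda,\mu)$. The zero set of a polynomial on $\C^2$ has no isolated points, so $Y$ is irreducible too.

\smallskip
\textbf{Part 2.} \emph{If $|\mu|$ is large enough, then for every $\lambda$ the set $Y$ is not homeomorphic to $\C$.} We have $\deg R_0\leq 2d-3$ and $\deg R_1=2d-4$, whereas $R_2$ has degree $2d-3$ and leading form
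\[
3xy^2\quad(d=3),\qquad\qquad 4xy^2(x+y)^2\quad(d=4).
\]
The homogeneous part of degree $2d-3$ of $D(P)/\mu$ is independent of $\lambda$, and tends to this form as $\mu\to\infty$. By continuity of roots, it has at least two distinct zeros in $\PP^1$ when $|\mu|$ is large. The projective closure of $Y$ then has at least two points at infinity. Taking disjoint neighborhoods of these points shows that the complement in $Y$ of every sufficiently large compact subset is disconnected. This fails for $\C$, where complements of closed discs are connected.

\smallskip
A non-empty Zariski open subset of $\C^2$ contains points with $|\mu|$ arbitrarily large, so the two conditions can be met together.
\end{proof}

\begin{example}
Let $d=3$ and $Q=2x+y$. Then $D(Q)=2y-2x$, so $\cC_Q$ consists of two lines and $Q$ is not good. For $P=Q+xy^2$ we get $D(P)=2y+x(3y^2-2)$. Here $Y$ is homeomorphic to $\C$ minus two points, and $P$ is good.
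\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
It remains to see that the entries of the vertex type can be chosen independently.

\begin{lemma}\label{lem:interpolation}
Every $(\tau_1,\dots,\tau_{d-1})\in(E_d)^{d-1}$ is the vertex type of an admissible polynomial.
\end{lemma}

\begin{proof}
Write $\tau_i=(n_i,a_i,b_i)$ if $d=4$. If $d=3$, write $\tau_i=(n_i,a_i)$ and put $b_i:=0$. Let
\[
p_i(t):=c_i\int_0^t s^{a_i}(1-s)^{b_i}(1+s)^{n_i-a_i-b_i}\,ds .
\]
The integrand is positive for $0<s<1$, so we can choose $c_i>0$ with $p_i(1)=1$. Moreover, $p_i(0)=0$, and $p_i'$ has degree $n_i\leq d-1$ and vanishes to orders $a_i$ and $b_i$ at $0$ and $1$ respectively.

If $d=3$, take $Q:=p_1(y)+2p_2(x)$. If $d=4$, take
\[
Q:=p_1(y)+2p_2(x)+xy\,r(x),\qquad r(t):=\frac{1+p_3(t)-p_1(1-t)-2p_2(t)}{t(1-t)}.
\]
The numerator of $r$ has degree at most $4$ and vanishes at $t=0$ and $t=1$, so $r$ is a polynomial of degree at most $2$. In both cases $\deg Q\leq d$, $Q_1=p_1$ and $Q_2=2p_2$, and for $d=4$ we also have $Q_3=1+p_3$. Hence $Q$ is admissible and has the required vertex type.
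\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:interpolation} and Proposition~\ref{prp:good}, we can choose one good polynomial $P$ of each vertex type in $(E_d)^{d-1}$. By~\eqref{eq:count}, this gives $6^2$ maps $f_P$ of degree $3$, and $20^3$ maps $f_P$ of degree $4$. By Proposition~\ref{prp:invariance}, a topological type contains at most one of these cubic maps, and at most two of these quartic maps. They therefore represent at least $6^2=36$ and $20^3/2=4000$ topological types, respectively.
\end{proof}

\end{document}
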